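# The reflective parallel ASM thesis without a definability postulate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schewe and Ferrarotti state that every deterministic reflective parallel algorithm is equivalent to a reflective abstract state machine (rASM). Their proof follows that of the simplified parallel ASM thesis, which has since been corrected by adding a definability postulate. We prove a reflective thesis that needs neither this postulate nor determinism, and we extend it to concurrent systems. The simulation is step for step after one start-up step, and we show that this step cannot be avoided. We also determine how much reflection is needed: for transformations of finite relational structures of size $n$, generated programs of length $\Theta(\log n)$ are sufficient and sometimes necessary.

## 1. Previous results and what is new

Gurevich [3] proved that ASMs capture sequential algorithms, and Blass and Gurevich [4] treated parallel algorithms. Ferrarotti, Schewe, Tec and Wang [5] proposed a simpler postulate for the parallel case: the update set is determined by the values of finitely many multiset comprehension terms, called a *witness*.

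Extending their sequential result [2], Schewe and Ferrarotti [1, Theorem 6.1] state that every deterministic reflective parallel algorithm is behaviourally equivalent to an rASM. They leave nondeterminism and concurrency open.

The proof in [1] follows [5], including its key lemma. The corrected version [6] reports that the key lemma is false and that the non-reflective thesis fails under the original postulate. It recovers the thesis by also requiring update sets to be uniformly first-order definable. To my knowledge, no reflective thesis has been proved under the original postulate. Unbounded choice and probabilistic choice have been studied without reflection; see [7] and the references there.

This paper proves the following.

1. **A thesis under weaker hypotheses (Theorem 1).** It suffices that each represented algorithm has a witness. We do not assume definability, determinism, or the reflective bounded exploration postulate (Postulate 4) of [1]. If steps are computable in elementary time, the machine uses the algorithm's own background. In general it needs one more function on atom-free data.
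2. **Exact equivalence and concurrency (Theorem 2).** If the represented algorithms are definable, no start-up step is needed. This gives the theorem of [1] for the amended notion of parallel algorithm. Concurrent reflective systems are simulated with two machine moves per move.
3. **Optimality (Theorem 3).** The start-up step, the extra function and the logarithmic program length are all necessary in general. Without reflection, one step can cost $\Omega(\log n)$ steps, even with noncomputable arithmetic.

Several ideas are borrowed. Computing on all enumerations of an unordered set goes back to Chandra and Harel [10]. The connection between reflection and bounded loops is due to Van den Bussche, Van Gucht and Vossen [8]. Abiteboul, Papadimitriou and Vianu [9] studied the power of generated queries. These works concern expressible queries rather than step-for-step simulation. The "forms" in our lower bound adapt a method from choiceless polynomial time [11, 12].

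## 2. Definitions

### Values and terms

Fix a proper class of *atoms*. The *values* over a set $A$ of atoms are built from $A$ and $\mathbb N$ by ordered pairs and finite multisets $\langle\dots\rangle$. Tuples are nested pairs, *sets* are multisets without repetitions, and a *table* is a set of pairs that is the graph of a function.

Let $\mathrm{At}(u)$ be the set of atoms occurring in $u$. Call $u$ *pure* if this set is empty. The truth values are $0$ and $1$, and undef is another fixed pure value.

The *size* $\|u\|$ is $1$ for an atom and the binary length for a number. For a pair or multiset it is one plus the sum of the sizes of the components, with multiplicity. Up to renaming atoms, there are finitely many values of each size.

The *standard background* has these operations:

- equality, if-then-else, and tests for the four kinds of value;
- pairing and projections;
- singleton, binary multiset sum, and the sum of a multiset of multisets;
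- $\mathrm{set}$, which removes repetitions, and $\mathrm{the}$, which extracts the member of a singleton;
- $\|\cdot\|$, addition, truncated subtraction, multiplication, integer division and $2^x$;
- the syntactic operation $\mathrm{unroll}$, defined below.

Inappropriate arguments give undef. A *pure function* is any total function from pure values to pure values, extended by undef elsewhere. A *background* is the standard background plus finitely many pure functions. Some restriction of this kind is needed, since otherwise an algorithm's step could simply be declared a background operation.

A *structure* $S$ for a finite signature $\Sigma$ interprets its symbols as arbitrary functions on the values over some set $A_S$ of atoms. Other data types can be represented by atoms and static symbols of $\Sigma$.

*Terms* are built from variables and literal values using function symbols and comprehension $\langle s\mid x\in r\rangle$. Comprehension respects multiplicities, and a range that is not a multiset counts as empty. A term is *atom-free* if its literals are pure. Filters, bounded quantifiers, table lookup and the minimum of a set of numbers are definable. So is

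$$\text{let }x=r\text{ in }s\;:=\;\mathrm{the}\langle s\mid x\in\langle r\rangle\rangle .$$

Terms, and the rules below, are identified with their syntax trees. These are values: nested pairs with numerical labels and with literals at some leaves. The *length* $|t|$ is the number of nodes, each literal counting once. A *context* is a syntax tree with one hole. For a pure context $C$ and a pure tree $t$, put

$$\mathrm{unroll}(C,k,t)=C^k[t]=C[C[\cdots C[t]\cdots]].$$

### Algorithms

An *update* is a value $((f,\bar a),b)$, where $f$ is the number of a dynamic symbol. A *consistent update set* is a table $\Delta$ of updates, and $S+\Delta$ is the result of applying it.

A *reflective algorithm* over a background $K$ has a signature $\Sigma$ with a nullary symbol $\mathrm{code}$, a class of structures called *states*, and a subclass of *initial states*. It assigns to each state $S$ a finite nonempty set $\mathcal D(S)$ of consistent update sets over $A_S$, each leading to a state. We require:

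- **(A1)** States and initial states are closed under permutations $\pi$ of the atoms, and $\mathcal D(\pi S)=\pi\mathcal D(S)$.
- **(A2)** For each value $p$ there is a finite set $W_p$ of closed terms, mentioning only atoms of $p$, such that states with code $p$ that agree on $W_p$ have the same $\mathcal D$.
- **(A3)** All initial states have the same code.

We call $W_p$ a *witness* for $p$. Its dependence on $p$ is arbitrary. The algorithm is:

- *deterministic* if each $\mathcal D(S)$ is a singleton;
- *definable* if for each $p$ some closed term, mentioning only atoms of $p$, has value $\mathcal D(S)$ in all states $S$ with code $p$;
- *flat* if its code is constant and it has a witness term $w$ such that $w^S$ and $\mathcal D(S)$ have bounded nesting depth.

Every isomorphism-invariant transformation of finite relational structures that preserves the universe gives a flat algorithm.

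### Machines

The following table lists the rules and assigns to each a *trace term*.

| Rule $r$ | $\mathrm{tr}(r)$ |
|---|---|
| $f(\bar t):=t_0$ | $(0,((f,\bar t),t_0))$ |
| PAR $r_1\dots r_j$ | $(1,\langle \mathrm{tr}(r_1),\dots,\mathrm{tr}(r_j)\rangle)$ |
| FORALL $x\in t$ DO $r'$ | $(1,\langle \mathrm{tr}(r')\mid x\in t\rangle)$ |
| CHOOSE $x\in t$ DO $r'$ | $(2,\langle \mathrm{tr}(r')\mid x\in t\rangle)$ |

Conditionals and LET are derived from FORALL. The usual semantics can be read off the value of the trace:

- The only *outcome* of $(0,u)$ is $\{u\}$.
- The outcomes of $(1,X)$ are the unions obtained by picking one outcome for each occurrence in $X$.
- The outcomes of $(2,X)$ are those of its members. If $X$ is empty, the only outcome is the empty update set.

At the top level, an inconsistent outcome is replaced by the empty update set.

An *rASM* has a dynamic nullary symbol $\mathrm{pgm}$ and an isomorphism-closed class of initial states that agree on $\mathrm{pgm}$. In each state it executes the closed rule stored in $\mathrm{pgm}$. If that value is not a closed rule, it does nothing.

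An rASM with signature $\Sigma\cup\{\mathrm{pgm}\}$ *simulates* an algorithm if there are a rule $B$ and a map $S\mapsto P(S)$ such that:

1. its initial states are the expansions $(S,B)$ of the algorithm's initial states;
2. each of these has the unique successor $(S,P(S))$;
3. for every state $S$, the successors of $(S,P(S))$ are exactly the structures $(S+\Delta,P(S+\Delta))$ with $\Delta\in\mathcal D(S)$.

Item 2 is the *start-up step*. After it, the runs are identical on all of $\Sigma$, including the algorithm's own code.

### Relation to the setting of [1]

We use the following conventions.

- The finite self-representation of [1, §3.1] is stored in one register. Symbols created at run time are represented by one symbol $\mathrm{app}(\text{name},\text{arguments})$.
- As in [4], bound variables range over finite multisets denoted by terms, and not over the whole infinite background.
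- We omit import and partial assignments. The simulating machines need neither, and by [1, Lemma 6.2] the updates of the algorithms in [1] are built from witness values.
- In [1], initial states need only represent the same algorithm. To obtain (A3), add a new code register holding $0$ initially and a tagged copy of the old code afterwards.

With these conventions, Postulates 1 and 2 of [1] imply (A1)–(A3), because each represented parallel algorithm has a witness. If "parallel algorithm" has the amended meaning of [6], each represented algorithm is given by an ASM rule without choice. Its update set is then the value of a term, so the reflective algorithm is definable.

## 3. Results

A *numbering* of a set of $a$ atoms is a bijection $e$ from it to $\{0,\dots,a-1\}$. For a value $u$ over these atoms, let $e\cdot u$ be the pure value obtained by replacing each atom $x$ by $2e(x)+1$ and each number $j$ by $2j$. The map $u\mapsto e\cdot u$ is injective. We write its inverse as $y\mapsto e^{-1}\cdot y$.

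A *presentation* of an algorithm is a pair $(\omega,\Phi)$ of pure functions with the following properties. Each $\omega(m)$ is a closed atom-free term $w_m$. Define the *view* of $S$ by

$$v(S)=(\mathrm{code}^S,w_m^S),\qquad m=\|\mathrm{code}^S\|.$$

Then $\mathrm{At}(\mathcal D(S))\subseteq\mathrm{At}(v(S))$, and every numbering $e$ of $\mathrm{At}(v(S))$ satisfies

$$e\cdot\mathcal D(S)=\Phi(e\cdot v(S)).\tag{1}$$

The presentation is *computable* if both functions are computable on the usual bracket notation for pure values. It is *elementary* if their running times are bounded by a tower of exponentials of fixed height.

**Theorem 1 (capture).** Let $K$ be a background.

**(a)** Every reflective algorithm over $K$ has a presentation and is simulated by an rASM over $K$ extended by one pure function $h$. If the presentation is computable, so is $h$. For a flat algorithm, $P(S)$ can be taken of length $O(\log\|v(S)\|)$.

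**(b)** Every reflective algorithm over $K$ with an elementary presentation is simulated by an rASM over $K$ itself.

**(c)** Conversely, every rASM over $K$ is a reflective algorithm over $K$ with an elementary presentation.

In (a) and (b), the machine does not use CHOOSE if the algorithm is deterministic. Its programs $P(S)$ differ only in the number of repetitions of one fixed context.

For concurrency we use runs in the style of Börger and Schewe [16]. A *concurrent system* consists of finitely many reflective algorithms, called agents, with common states and initial states. Each agent has its own code register, which no other agent updates.

A *run* is a sequence $S_0,S_1,\dots$ starting in an initial state, together with a sequence of moves for each agent. A move of agent $i$ is a triple $(r,s,\Delta)$ with $r\le s$ and $\Delta\in\mathcal D_i(S_r)$. Its read time $r$ must exceed the write time of that agent's previous move. The union of the update sets with write time $s$, possibly empty, must be consistent and must take $S_s$ to $S_{s+1}$. All structures reachable in this way are assumed to be states.

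**Theorem 2.**

**(a)** Every definable reflective algorithm over $K$ is simulated without a start-up step by an rASM over $K$ plus one pure function. Moreover, $P(S)$ depends only on the code of $S$.

**(b)** For every concurrent system over $K$ there is a concurrent system of rASMs, with additional private registers, such that:

- deleting these registers from a machine run gives a run of the original system, with two machine moves for each original move;
- every original run $S_0,S_1,\dots$ is obtained in this way in the form $S_0,S_0,S_1,S_1,\dots$.

The machines need one extra pure function, and none if all agents have elementary presentations.

In (a), the stored rule agrees with the represented algorithm on all states with that code. This is the behavioural equivalence of [1, §3.5], with $\{\mathrm{code},\mathrm{pgm}\}$ as the program part of the signature.

For the lower bound, consider the following algorithm ISO. Its input is a finite set $V$ of $N$ atoms, stored in a register, with a graph $E$ of degree at most three, a subset $Q$ and a total preorder $\preceq$. Its code is $0$, and its register $\mathrm{out}$ is initially undef. In one step it sets $\mathrm{out}$ to $1$ if the substructures on $Q$ and $V\setminus Q$ are isomorphic, and to $0$ otherwise.

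A witness consists of $\mathrm{out}$, $0$, $1$ and

$$\langle(x,y,E(x,y),Q(x),x\preceq y)\mid x,y\in V\rangle .$$

Thus ISO is deterministic and flat, with views of size $\Theta(N^2)$. Its step is computable in polynomial time, since isomorphism of coloured graphs of bounded degree is [15].

**Theorem 3 (optimality).**

**(a)** Let $M$ be an rASM without CHOOSE, over any background. It may have additional symbols, each initially constant with a fixed pure value. Suppose that on every input of ISO it eventually changes $\mathrm{out}$, and that the first new value is correct. Then there is $c>0$ such that, on some inputs with arbitrarily large $N$, the programs executed up to that change have total length at least $c\log N$.

**(b)** For every background $K$, some flat deterministic algorithm is simulated by no rASM over $K$. If $K$ is computable, this algorithm can be chosen with a computable presentation.

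Part (a) has three consequences.

- A machine with a fixed program needs $\Omega(\log N)$ steps for one step of ISO.
- The program length in Theorem 1(a) is optimal up to a constant factor.
- No deterministic rASM performs ISO in its first step. Hence, with the original notion of parallel algorithm, the exact equivalence in [1, Theorem 6.1] fails over every background in our sense.

These results count steps and program length. They do not preserve the amount of work done within a step.

## 4. Every algorithm has a presentation

**Lemma 4.** Every reflective algorithm has a presentation.

*Proof.* There is an atom-free term $\alpha_m$ with value $\mathrm{At}(\mathrm{code})$ whenever $\|\mathrm{code}\|\le m$. To build it, start with $\langle\mathrm{code}\rangle$, replace every non-atom by its immediate components $m$ times, and remove repetitions.

Let $p$ have size $m$, and list its atoms as $\bar a=(a_1,\dots,a_j)$. Literals can be rebuilt from atoms and pure values by pairing, singletons and sums. So the tuple of terms in $W_p$ can be written $t(\bar a)$, with $t(\bar x)$ atom-free. Put

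$$t^*=\langle(\bar x,t(\bar x))\mid x_1,\dots,x_j\in\alpha_m\rangle .$$

In states with code $p$, the value of $t^*$ determines that of $t(\bar a)$. Hence $t^*$ is a witness for $p$. Atom-free terms commute with permutations of atoms, so by (A1) it is also a witness for every $\pi p$.

Let $w_m$ be the tuple of these terms for finitely many representatives of the values of size $m$. Then

$$v(S)=v(S')\ \Longrightarrow\ \mathcal D(S)=\mathcal D(S').\tag{2}$$

The rest of the proof works for any atom-free terms $w_m$ satisfying (2).

Suppose an atom $a$ occurs in $\mathcal D(S)$ but not in $v(S)$. Let $\pi$ exchange $a$ with an atom $b\notin A_S$. Then $v(\pi S)=v(S)$, so $\pi\mathcal D(S)=\mathcal D(S)$. But $b$ occurs only on the left. This proves $\mathrm{At}(\mathcal D(S))\subseteq\mathrm{At}(v(S))$.

Now suppose $e\cdot v(S)=e'\cdot v(S')$. Extend the finite bijection $(e')^{-1}\circ e$ to a permutation $\pi$. Then $v(\pi S)=v(S')$, so $\pi\mathcal D(S)=\mathcal D(S')$ by (2). Therefore $e\cdot\mathcal D(S)=e'\cdot\mathcal D(S')$.

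Thus (1) defines $\Phi$ consistently on numbered views. Set $\Phi=0$ on all other pure values. ∎

## 5. Proof of Theorem 1

We first compute a step by a sequential program, and then unroll that program into a single rule. The rule must already be long enough when the step begins. Each step therefore also computes how long the next rule must be.

### Loop programs

A *loop program* has finitely many registers holding values. It uses assignments of terms to registers, conditionals, while-loops and recursive procedures. Its terms may read a structure $S$, which the program never changes. Each assignment, test, call or return is one *tick*.

**Lemma 5.** For each loop program with atom-free terms and pure initial register contents, there are a pure context $D$ and a pure literal $z_0$ such that $D^k[z_0]$ evaluates in $S$ to the configuration after $k$ ticks. A halted configuration is repeated forever.

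*Proof.* A configuration consists of a program counter, the registers and a call stack, so it is a value. One tick is a finite case distinction on the counter, hence a term $d(z)$. Let $z_0$ be the initial configuration, and let $D$ be "let $z=\square$ in $d(z)$". ∎

**Lemma 6.** Loop programs can perform the following tasks.

1. Given an atom-free term $t$ over $\Sigma$ and $K$ as a value, and a set $J$ of pairs $(\Delta,\eta)$, tabulate the values of $t$ in $S+\Delta$ under the variable assignment $\eta$. This takes $O(|t|)$ ticks.
2. Compute $\mathrm{At}(u)$, or tabulate $e\cdot u$ or $e^{-1}\cdot u$ for a set of pairs $(e,u)$. This takes $O(1+\delta)$ ticks, where $\delta$ bounds the nesting depth of the values $u$.
3. Compute the set of all numberings of a set of $a$ atoms in $O(\log(a+2))$ ticks.
4. Tabulate a fixed elementary pure function on all arguments of size at most $n$, in a number of ticks elementary in $n$.

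*Proof.* (1) Recurse on $t$, handling all of $J$ at once by comprehension. Variables and literals need one assignment.

For $f(t_1,\dots,t_j)$, compute the tables of the arguments and combine them. There are finitely many symbols $f$, so this is a finite case distinction. For $f\in\Sigma$, look up the location in $\Delta$ first, and read $S$ if it is absent.

For $\langle s\mid x\in r\rangle$, first compute the table $T_r$ on $J$. Then compute $T_s$ on

$$\{(\Delta,\eta[x\mapsto b]):(\Delta,\eta)\in J,\ b\in T_r(\Delta,\eta)\}.$$

The required entry at $(\Delta,\eta)$ is

$$\langle T_s(\Delta,\eta[x\mapsto b])\mid b\in T_r(\Delta,\eta)\rangle .$$

Each node of $t$ causes one call and a bounded number of other ticks.

(2) For $\mathrm{At}(u)$, iterate the operation used for $\alpha_m$. For renaming, form the set of all $(e,u')$ with $u'$ an immediate component of a given $u$. If this set is nonempty, make one recursive call on it. A fixed term then assembles the result, with one case for each kind of value.

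(3) Let $X$ be the given set, and let $L_j$ be the set of all tables $\{0,\dots,2^j-1\}\to X$. One comprehension gives $L_0$. One comprehension over $L_j\times L_j$, shifting the indices of the second table, gives $L_{j+1}$.

Stop when $2^j\ge a=\|X\|-1$. Restrict the tables to indices below $a$, keep the injective ones, and invert them. For $a=0$, the only numbering is the empty table.

(4) A loop program can simulate a Turing machine, keeping the tape as two stacks of nested pairs. It can also parse bracket notation into the value denoted. Enumerate all strings up to a suitable length $O(n)$. For each valid notation, run the machine and add the parsed input and output to the table. ∎

### The program Plan

Fix a presentation. The loop program Plan does the following.

1. Compute $m=\|\mathrm{code}\|$ and evaluate $\omega(m)$ by Lemma 6(1). This gives $v=v(S)$.
2. Compute the set $\mathcal E$ of numberings of $\mathrm{At}(v)$, and then
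$$\mathrm{the}\bigl(\mathrm{set}\langle e^{-1}\cdot\Phi(e\cdot v)\mid e\in \mathcal E\rangle\bigr).$$
By (1), every member of this nonempty multiset is $\mathcal D(S)$. So the result is $\mathcal D(S)$.
3. For all $\Delta\in\mathcal D(S)$ at once, compute $m_\Delta=\|\mathrm{code}^{S+\Delta}\|$. Go through the distinct numbers $m'$ among these in increasing order. Evaluate $\omega(m')$ in all structures $S+\Delta$ with $m_\Delta=m'$, by Lemma 6(1).
4. Return the table $\{(\Delta,\|v(S+\Delta)\|):\Delta\in\mathcal D(S)\}$.

The essential point is that the number of ticks is bounded in terms of the size of the *current* view. The next view may be arbitrarily large, but the bound in Lemma 6(1) depends only on the term being evaluated.

To see this, let $n=\|v(S)\|$. Then $\|e\cdot v\|\le2n^2$, and renaming never decreases size. Hence $v$ and $\mathcal D(S)$ both have size at most

$$b(n)=n+\max\{\|\Phi(x)\|:x\text{ pure},\ \|x\|\le 2n^2\}.$$

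Each next code is the current code or occurs in $\mathcal D(S)$, so $m_\Delta\le b(n)$.

If $\omega$ and $\Phi$ are available as background functions, Lemma 6 shows that Plan halts within

$$T(n)=c_0\Bigl(b(n)+\sum_{m\le b(n)}|\omega(m)|\Bigr)$$

ticks, for a constant $c_0$.

For (a), put $h(0,x)=\omega(x)$, $h(1,x)=\Phi(x)$ and $h(2,n)=T(n)$, with $h=0$ on other pure values. This function is computable if the presentation is. For a flat algorithm there is one fixed witness term and all depths are bounded. Only Lemma 6(3) then takes more than a bounded number of ticks, so we may instead take $T(n)=O(\log n)$.

For (b), replace the uses of $\omega$ and $\Phi$ by the tabulations of Lemma 6(4). The total number of ticks is elementary in $n$. Let $T(n)$ be a sufficiently high fixed tower of exponentials.

In both cases, $T$ is given by a term of the machine's background.

### The machine

Take $D$ and $z_0$ for Plan from Lemma 5, and define

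$$P_k=\text{FORALL }z\in\langle D^k[z_0]\rangle\text{ DO }R .$$

The fixed rule $R$ chooses a pair $(\Delta,n')$ from the output table in $z$. It then does two things in parallel:

- it performs the updates in $\Delta$, using one FORALL for each dynamic symbol of $\Sigma$;
- it assigns $P_{T(n')}$ to $\mathrm{pgm}$.

This definition is not circular. The tree $P_{T(n')}$ is assembled from fixed labels, the value $\mathrm{unroll}(D,T(n'),z_0)$, and the tree $R$. The tree $R$ is a child of the root of the current program, so a fixed projection of $\mathrm{pgm}$ yields it.

Put $P(S)=P_{T(\|v(S)\|)}$. In the state $(S,P(S))$, the variable $z$ is bound to the halted configuration of Plan. The successors are therefore exactly the structures $(S+\Delta,P(S+\Delta))$ with $\Delta\in\mathcal D(S)$. For a deterministic algorithm the output table is a singleton, so FORALL can replace CHOOSE.

Finally, let $m_0$ be the size of the common initial code. The start-up rule $B$ evaluates $n=\|(\mathrm{code},w_{m_0})\|$ and assigns $P_{T(n)}$ to $\mathrm{pgm}$, using $R$ as a literal. This proves (a) and (b).

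### The converse

Given an rASM, take $\mathrm{code}=\mathrm{pgm}$. Conditions (A1) and (A3) are immediate. The trace term of a rule is a witness for it, which gives (A2).

The *skeleton* of a rule is obtained by replacing all its literals by $0$. For a skeleton $\sigma$, let $t_\sigma$ be its trace term, with each literal of the rule replaced by the projection that reads that literal from $\mathrm{pgm}$.

Let $\omega(m)$ be the tuple of all $(\sigma,t_\sigma)$ for skeletons of closed rules of size at most $m$. It is computable in elementary time.

The view now contains the current program and, if that is a closed rule, the value of its trace. The outcomes can be listed from this value in exponential time. The procedure only copies atoms and tests them for equality, so it can be carried out on a numbered view. This gives an elementary $\Phi$ and proves (c). ∎

## 6. Proof of Theorem 2

**(a)** Let $p$ have size $m$ and distinct atoms $\bar a$. Write $p=u(\bar a)$, and write its defining term as $t(\bar a)$. Here $u$ and $t$ are atom-free, and $u$ uses only constructors.

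A tuple $\bar b$ of distinct atoms with $u(\bar b)=\mathrm{code}^S$ exists exactly when the code of $S$ is a renaming of $p$. For every such tuple, (A1) gives $t(\bar b)^S=\mathcal D(S)$.

For each of finitely many representatives $p$ of size $m$, form

$$\langle t(\bar x)\mid \bar x\text{ distinct members of }\alpha_m,\ u(\bar x)=\mathrm{code}\rangle .$$

Sum these multisets, and apply $\mathrm{set}$ and then $\mathrm{the}$. The result is an atom-free term $t_m$ with value $\mathcal D(S)$ whenever the code has size $m$.

Let $P'_m$ choose $\Delta\in t_m$, perform it, and set

$$\mathrm{pgm}:=h(\|\mathrm{code}^{S+\Delta}\|).$$

The new code is read from $\Delta$, or from the current state if $\Delta$ does not update it. In the deterministic case use FORALL for the choice.

Define $h(m)=P'_m$. This is legitimate because $P'_m$ contains only the *symbol* $h$. Start with the program $P'_{m_0}$ and put $P(S)=P'_{\|\mathrm{code}^S\|}$. This map has the required properties.

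**(b)** Give each machine a private program register, a buffer and a phase bit. Use the unrolling construction of Section 5 with a loop program that branches on the phase. Stage 1 of Plan takes a number of ticks bounded in terms of the code size $m$ alone. Choose $T$ so that this number is also at most $T(m)$.

Each machine alternates between two moves.

- A *read move* runs stage 1, stores the view $v$ in the buffer, and sets the unrolling count to $T(\|v\|)$.
- A *write move* runs stage 2 on the buffer, chooses an update set and performs it. It sets the count to $T(m')$, where $m'$ is the size of the agent's resulting code.

The initial count is $T(m_0)$. No other agent changes this agent's code or buffer, so every move has enough ticks.

A read move that reads at time $r$, followed by a write move that writes at time $s$, has exactly the effect on the original signature of a move $(r,s,\Delta)$ with $\Delta\in\mathcal D_i(S_r)$. So machine runs project to runs.

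Conversely, replace each move $(r,s,\Delta)$ of a given run by a read move that reads and writes at time $2r$, and a write move that reads and writes at time $2s+1$. This gives a machine run projecting to $S_0,S_0,S_1,S_1,\dots$. ∎

## 7. Proof of Theorem 3

Let $C^\kappa$ be first-order logic with counting quantifiers and $\kappa$ variables. We use the following result.

> **Theorem (Cai, Fürer and Immerman [13]).** For each $\kappa$ there are non-isomorphic vertex-coloured graphs $G,H$ of degree at most three, with $O(\kappa)$ vertices, that satisfy the same $C^\kappa$ sentences.

Put $X=G\sqcup G$ and $Y=G\sqcup H$. Let $Q$ mark the first summand, and let $\preceq$ compare colours in a fixed order. Playing the bijective pebble game [14] on each summand shows that $X$ and $Y$ are $C^\kappa$-equivalent.

The colour classes of $G$ and $H$ have equal sizes, so an isomorphism preserving $\preceq$ would preserve colours. Hence ISO answers $1$ on $X$ and $0$ on $Y$. Their common size is $O(\kappa)$ and tends to infinity with $\kappa$.

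We will show that programs of total length $L$ cannot distinguish $X$ from $Y$ unless $2^{O(L)}\ge\kappa$.

### Types and forms

For $m\le\kappa$, a *type* of arity $m$ is a $C^\kappa$-equivalence class of tuples in $X^m\sqcup Y^m$. There is one type $\theta_0$ of arity zero. It contains the empty tuple of each structure.

A numerical function on tuples is *invariant* if it is constant on types. We write $[\cdot]$ for truth values. Within arity $\kappa$, we have the standard facts:

- truth values of atomic formulas are invariant;
- invariance is preserved by pointwise operations, and by permuting, identifying or adding variables;
- invariance is preserved by summing over a variable.

The last fact follows from the counting quantifiers, since within these two finite structures each type is defined by one formula.

A type $\theta'$ *extends* $\theta$ if the prefixes of its tuples lie in $\theta$. Every tuple in $\theta$ then has the same positive number of extensions in $\theta'$.

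A *form* on a type $\theta$ assigns to each $\bar a\in\theta$ a value over the structure containing $\bar a$. Forms and their *widths* are generated by four rules.

- **(F1)** A constant number is a form of width $0$.
- **(F2)** An atom-valued function $F$ is a form of width $1$ if $[F(\bar a)=b]$, extended by zero outside $\theta$, is invariant in $(\bar a,b)$.
- **(F3)** A pair of forms is a form. Its width is the larger of their widths.
- **(F4)** Let finitely many types $\theta_j$ extend $\theta$ by $\ell_j\ge0$ coordinates. Let $F_j$ be forms on them, and let $q_j$ be positive rationals. Then
$$F(\bar a)=\sum_j q_j\sum_{\bar b:\ \bar a\bar b\in\theta_j}\langle F_j(\bar a\bar b)\rangle$$
is a form, provided all total multiplicities are integers. Its width is $\max_j(\ell_j+\operatorname{width}F_j)$, or $0$ for the empty sum.

Every pure constant is a form of width $0$. Call a form *small* if its arity plus its width is at most $\kappa/2$. The constituents of a small form are small.

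The *shape* of a value is obtained by replacing all its atoms by a single symbol.

**Lemma 7.** Let $F$ and $F'$ be small forms, with $F$ on $\theta$.

1. The shape of $F(\bar a)$ is constant on $\theta$.
2. For tuples in the same structure, $[F(\bar a)=F'(\bar a')]$, extended by zero, is invariant in $(\bar a,\bar a')$.
3. If a coordinate projection maps a type $\theta'$ into $\theta$, then $F$ pulls back to a form on $\theta'$ of no greater width, provided $\operatorname{arity}\theta'+\operatorname{width}F\le\kappa/2$.
4. Suppose $\theta$ extends $\theta'$ by $\ell$ coordinates and $F(\bar a\bar b)$ does not depend on $\bar b$. Then $\bar a\mapsto F(\bar a\bar b)$ is a form on $\theta'$ of width at most $\ell+\operatorname{width}F$.

*Proof.* Each part is an induction on the construction of forms.

(1) In (F4), the number of extensions in $\theta_j$ and the shape of $F_j$ are constant. The other cases are immediate.

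(2) Induct on the larger height of the two constructions. Numbers, pairs and forms of different kinds are immediate. For atoms, use

$$\sum_b[F(\bar a)=b]\,[F'(\bar a')=b].$$

Regard multisets as vectors of multiplicities. The inner product of $F(\bar a)$ and $F'(\bar a')$ is

$$\sum_{j,j'}q_jq'_{j'}\sum_{\bar b,\bar b'}[F_j(\bar a\bar b)=F'_{j'}(\bar a'\bar b')].$$

At most $\kappa$ variables occur, so this is invariant by induction. The same holds for the inner product of each multiset with itself. Their squared distance is therefore invariant, and it vanishes exactly when they are equal.

(3) In (F4), split the pulled-back index sets into types and pull back each $F_j$. The other cases are immediate.

(4) Numbers are immediate, and pairs are treated componentwise. Let $\nu$ be the number of extensions of each $\bar a$. For atoms, the required indicator is $\nu^{-1}\sum_{\bar b}[F(\bar a\bar b)=c]$, which is invariant. For multisets, the value is the average $\nu^{-1}\sum_{\bar b}F(\bar a\bar b)$. This has the form (F4), with coefficients $q_j/\nu$ and $\ell$ more summation coordinates. ∎

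Now regard $X$ and $Y$ as initial states of $M$.

**Lemma 8.** Let $t$ be an atom-free term. Assign to its free variables forms of width at most $w$ on a type $\theta$ of arity $m$, where $w\ge2$. If

$$m+2^{|t|}w\le\kappa/2,$$

then the value of $t$ is a form on $\theta$ of width at most $2^{|t|}w$.

*Proof.* First we check that applying a function symbol does not increase width beyond the larger of $2$ and the widths of its arguments.

- Kind tests, size and pure functions, including arithmetic and unroll, depend only on shapes. Their values are pure constants by Lemma 7(1). Shapes also determine whether arguments are inappropriate and which branch a conditional takes.
- Equality is constant on $\theta$ by Lemma 7(2).
- An input relation applied to atom-valued forms is constant on $\theta$. For example, $E(F_1,F_2)=\sum_{b,c}E(b,c)[F_1=b][F_2=c]$. On other arguments the input relations are false.
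- The register $V=\sum_b\langle b\rangle$ is a form of width $2$. The other symbols of the initial state are constant and pure.
- Pairing, projections, singletons and binary sums are immediate.
- For the sum of a multiset of multisets, substitute the expressions (F4) for the $F_j$ and multiply the coefficients. The width does not increase.
- For $\mathrm{set}(F)$, the multiplicity of $F_j(\bar a\bar b)$ in $F(\bar a)$ is a positive constant $\mu_j$ on $\theta_j$, by Lemma 7(2) and summation. Replace $q_j$ by $q_j/\mu_j$.
- For $\mathrm{the}(F)$ with $F$ a singleton, $F_1(\bar a\bar b)$ does not depend on $\bar b$. Apply Lemma 7(4).

Now induct on $t$. Only the case $t=\langle s\mid x\in r\rangle$ remains. By induction, $r$ gives a form of width at most $w'=2^{|r|}w$. If it is not a multiset, the result is empty. Otherwise write it as in (F4).

On each $\theta_j$, assign $F_j$ to $x$, and pull back the other variables by Lemma 7(3). The arity is at most $m+w'$ and all widths are at most $w'$. Since

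$$w'+2^{|s|}w'\le2^{1+|s|+|r|}w=2^{|t|}w,$$

the induction hypothesis applies to $s$. Replace each $F_j$ in (F4) by the resulting form, keeping the coefficients. This gives the value of $t$, and the same inequality bounds its width. ∎

The lemma also holds if we add operations that take their arguments apart by projections and reassemble them by pairing, in a way determined by their shapes. So tree substitution and concatenation on trees containing atoms, as used in [1], do not affect the lower bound.

### Proof of Theorem 3(a)

Let $P_0,\dots,P_{s-1}$ be the programs executed on $X$ up to and including the first change of $\mathrm{out}$. Put $L=\sum_i|P_i|$.

In each of the two runs, let $U_i$ be the table of all locations updated in the first $i$ steps, with their current contents. Regard $U_i$ as a function on $\theta_0$. Then $U_0$ is a form of width at most $w_0=2$.

Below, $c_1$ is a sufficiently large constant depending only on the signature. Assume for contradiction that

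$$2^{2c_1L+c_1+1}\le\kappa/2.\tag{3}$$

We show by induction that $U_i$ is a form of width at most

$$w_i=2\cdot2^{2c_1(|P_0|+\dots+|P_{i-1}|)}.$$

Inequality (3) justifies every use of Lemma 8.

The current value of $\mathrm{pgm}$ is a fixed term in $U_i$. It is therefore a form of width at most $2^{c_1}w_i$, and has the same shape in both runs. So the two programs have the same syntax tree apart from their literals. Each literal is reached by projections, and is thus a form of no greater width. Treat the literals as free variables.

The multiset of updates of a rule without CHOOSE is given by a term of linear length. An assignment becomes a singleton, PAR becomes a sum, and FORALL becomes the sum of a comprehension.

To evaluate this term in the initial state, replace each read $f(\bar t)$ by a term that binds the arguments once, looks up the location in $U_i$, and otherwise reads the initial $f$. This has constant overhead per node. Checking consistency and merging the updates into $U_i$ add constant length.

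Hence $U_{i+1}$ is the value of a term of length at most $c_1|P_i|$ in $U_i$ and the literals. By Lemma 8 it is a form of width at most $2^{c_1|P_i|+c_1}w_i\le w_{i+1}$. This completes the induction.

The value of $\mathrm{out}$ is also a fixed term in $U_i$. It therefore has the same shape in both runs for all $i\le s$. So the first new value of $\mathrm{out}$ on $Y$ is $1$, which is wrong.

Thus (3) fails, and

$$L>\frac{\log_2\kappa-c_1-2}{2c_1}.$$

Since $N=O(\kappa)$, this gives $L=\Omega(\log N)$. ∎

### Proof of Theorem 3(b)

For $Z\subseteq\mathbb N$, let $\mathcal A_Z$ take a finite set $V$ of atoms and set $\mathrm{out}:=[\,|V|\in Z\,]$. This algorithm is flat and deterministic.

A machine over $K$ that might simulate it is determined by its initial program. That program is pure, because initial states agree on it and are closed under renaming atoms.

Enumerate the pure values effectively as $r_0,r_1,\dots$. Put $j$ in $Z$ exactly when the machine started with program $r_j$ on $j$ atoms has no run with $\mathrm{out}=1$ after two steps. The machine with initial program $r_j$ then fails to simulate $\mathcal A_Z$ on that input.

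If $K$ is computable, the finitely many two-step runs can be computed. So $Z$ is decidable, and $\mathcal A_Z$ has a computable presentation. ∎
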